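# Hyperbolic volume and the Culler–Shalen norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the volume of a one-cusped hyperbolic 3-manifold is controlled by the principal curve of its character variety and the associated norm. Outside a set of explicitly bounded volume, the manifold consists of regions on whose fundamental groups all characters on the curve agree. These regions can be arbitrarily large: there are manifolds of unbounded volume with the same curve and the same geometric factor of the A-polynomial. We also prove Schilder's conjecture on A-polynomials of graph knots for a class of knots that includes all fibered knots.

## Introduction

The exterior of the figure eight knot has volume $2.029\ldots$. Its principal curve of $\mathrm{SL}_2(\mathbb C)$-characters has two ideal points, and the Culler–Shalen norms of the meridian and longitude are $4$ and $16$. (Terminology is explained in Section 1.) In the $d$-fold cyclic cover the volume is multiplied by $d$. The number of ideal points does not increase, and the product of the norms of a suitable peripheral basis is at most $64d$. One may ask whether these algebraic data always bound the volume.

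There is a reason to expect this, and also a difficulty. The volume of a representation is a function on the principal curve, and its differential can be read from the peripheral eigenvalues [CCGLS], [D]. Guilloux and Marché [GM] bounded the amplitude of this function by a Mahler measure. But the eigenvalues give no constant of integration. If the curve contains the holonomy characters of both orientations, the amplitude is twice the volume. In general it is not clear that it does; principal curves need not even be defined over $\mathbb Q$ [LR]. Francaviglia and Savini [FS] proved that the volume function stays away from its maximum at ideal points, but did not compare the gap with the volume.

This paper answers the question. Call a subgroup of $\pi_1(M)$ *rigid* if the trace of each of its elements is constant on the principal curve. Let $n$ be the number of ideal points, and let $\alpha,\beta$ be any basis of $H_1(\partial M;\mathbb Z)$. Corollary 4.2 asserts that
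$$\operatorname{vol}(M)\le 610\,n\,\|\alpha\|\,\|\beta\|$$
unless $\pi_1(M)$ has a non-abelian rigid subgroup. The covers above show that the dependence on $\|\alpha\|\,\|\beta\|$ has the right order. Theorem 4.1 applies to every $M$: the same quantity bounds the volume of the complement of an open set whose components carry non-abelian rigid subgroups.

The exception is necessary. Theorem 5.2 gives a sequence of manifolds whose volumes tend to infinity, although their principal curves are isomorphic by maps that preserve all peripheral trace functions. The construction uses the geometric isolation of Neumann and Reid [NR]. So the answer to the question is negative in general, and rigid subgroups are the only obstruction. We do not know whether a knot in $S^3$ can have a non-abelian rigid subgroup.

Section 2 bounds the amplitude of the volume function in terms of the norm. Section 3 uses the natural maps of Besson, Courtois and Gallot to show that a representation whose volume is close to $\operatorname{vol}(M)$ distorts distances only on a set of bounded volume. In Section 4 we let the representation tend to each ideal point in turn. A loop that avoids the resulting sets has a trace function without poles, and hence a constant one. Poles of non-peripheral trace functions were also estimated by Culler and Shalen in [CS2], where the bound comes from intersection numbers with essential surfaces.

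Section 6 treats the corresponding qualitative question for knots that are not hyperbolic. Schilder [Sc] conjectured that a knot in $S^3$ has simplicial volume zero if and only if every irreducible factor of its A-polynomial is a sum of two monomials. He proved the forward implication and checked the converse for some families of satellites. Theorem 6.4 proves the converse whenever all companions of winding number zero are graph knots. This includes every fibered knot. For the same knots, Corollary 6.5 answers a question of Baldwin and Sivek [BS, Question 1.5]: the ordinary A-polynomial distinguishes torus knots from other knots. We do not settle either of these two problems for arbitrary knots.

## 1 Conventions

**1.1** A *hyperbolic knot manifold* is a compact, orientable 3-manifold $M$ with torus boundary whose interior has a complete hyperbolic metric of finite volume. Metric statements about $M$ refer to its interior. We write $\Gamma=\pi_1(M)$. An abelian subgroup of $\Gamma$ fixes a point of the sphere at infinity $S^2_\infty$, and a non-abelian subgroup is non-elementary.

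**1.2** We use Thurston's Dehn filling theorem in the following form [T], [BP, Appendix B]. Suppose that $Y$ is a finite-volume hyperbolic manifold with $k$ cusps, with a peripheral basis chosen in each. The holonomy lies in a holomorphic family of $\mathrm{PSL}_2(\mathbb C)$-representations, parametrized by small $(u_1,\dots,u_k)\in\mathbb C^k$. Here $u_i$ is the complex length of the first basis element in the $i$-th cusp. If $v_i$ is the complex length of the second, then $\partial v_i/\partial u_i$ is non-real at the origin. For large $N$, setting some of the $u_i$ equal to $2\pi\sqrt{-1}/N$ and the others equal to $0$ gives the holonomy of the corresponding hyperbolic orbifold filling.

**1.3** Let $X(\Gamma)$ denote the variety of $\mathrm{SL}_2(\mathbb C)$-characters, and let $I_\gamma$ be the trace function of $\gamma\in\Gamma$ [CS1]. The character $\chi_0$ of a lift of the holonomy lies on exactly one component $X_0$ of $X(\Gamma)$, and this component is a curve. We call it a *principal curve*.

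An *ideal point* is a point of the smooth projective model of $X_0$ at which some $I_\gamma$ has a pole. For $\alpha\in H_1(\partial M;\mathbb Z)$ we set $\|\alpha\|=2\deg(I_\alpha|_{X_0})$. This is the *Culler–Shalen norm* [CGLS, Proposition 1.1.2].

A subgroup $H\le\Gamma$ is *rigid* if $I_\gamma$ is constant on $X_0$ for every $\gamma\in H$. This property depends only on the conjugacy class of $H$.

**1.4** Fix a basis $\alpha,\beta$ of $H_1(\partial M;\mathbb Z)$. Let $y$ and $z$ be their eigenvalues on a common eigenvector. These are non-constant meromorphic functions on a compact Riemann surface $C$, which covers the projective model of $X_0$ with degree at most $2$. Since $I_\alpha=y+y^{-1}$ and $I_\beta=z+z^{-1}$, we have
$$\deg y\le\|\alpha\|/2,\qquad \deg z\le\|\beta\|/2 .$$

A representation $\rho$ of $\Gamma$ has a volume $\operatorname{Vol}(\rho)$; see [D] and [F]. This defines a function on $X_0$ that is continuous near $\chi_0$ and takes the value $\operatorname{vol}(M)$ there. Outside a finite subset of $C$ it is smooth, and
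$$d\operatorname{Vol}=\pm2\bigl(\log|y|\,d\arg z-\log|z|\,d\arg y\bigr).$$
This is the formula of Hodgson; see [CCGLS, Section 4] and [D].

## 2 The amplitude of the volume function

This section uses only the exactness of the form in 1.4.

**Proposition 2.1** *Suppose that $y$ and $z$ are meromorphic functions, of positive degrees $p$ and $q$, on a compact connected Riemann surface $C$. Suppose that outside a finite set we have*
$$\log|y|\,d\arg z-\log|z|\,d\arg y=dW$$
*for a real function $W$. Then $W$ extends continuously to $C$, and*
$$\max W-\min W\le\sqrt{32\pi}\,pq .$$

**Proof** Let $C^\circ$ be the complement of the zeros and poles of $y$ and $z$. The form is smooth on $C^\circ$, so $W$ extends smoothly over $C^\circ$.

Let $t$ be a local coordinate at a point of $C-C^\circ$. The form is unchanged by a monomial substitution of determinant $1$, so we may assume for the moment that $z$ is finite and non-zero at this point. The periods around small circles tend to $\pm2\pi\operatorname{ord}(y)\log|z(0)|$, and hence $|z(0)|=1$. It follows that $|dW|=O(|\log|t||)\,|dt|$. Thus $W$ has a limit at the point.

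Returning to the original $y$ and $z$, set
$$\xi_1=\frac{\log|y|}p,\quad \xi_2=\frac{\log|z|}q,\quad d\phi_1=\frac{d\arg y}p,\quad d\phi_2=\frac{d\arg z}q,\quad w=\frac W{pq},$$
and let $\delta=\max w-\min w$. Write $(\xi_1,\xi_2)=r(\cos\theta,\sin\theta)$, and set
$$\sigma=\xi_1d\xi_2-\xi_2d\xi_1=r^2d\theta .$$
Then
$$\sigma+\sqrt{-1}\,dw=\xi_1\frac{dz}{qz}-\xi_2\frac{dy}{py}$$
is a form of type $(1,0)$. Hence on the open set $U\subset C^\circ$ where $dw\ne0$, we have $r>0$ and $\sigma\wedge dw>0$. We shall estimate three integrals against the measure $\nu=|d\theta\wedge dw|$ on $U$.

First we claim that
$$\int_{C^\circ}|d\xi_1\wedge d\xi_2|\le2\pi^2. \tag{2.1.1}$$
The wedge product of two holomorphic forms on $C^\circ$ vanishes, so $d\xi_1\wedge d\xi_2=d\phi_1\wedge d\phi_2$. Consider the map $(\arg y,\arg z)$ to $(\mathbb R/\pi\mathbb Z)^2$. Each regular point of a given fiber yields a transverse intersection of two curves
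$$y(P)=a\,\overline{y(Q)},\qquad z(P)=b\,\overline{z(Q)}$$
in $C\times\overline C$, where $a$ and $b$ depend only on the fiber. These curves belong to base-point-free linear systems and have intersection number $2pq$. Transverse intersections persist when the curves are moved into general position, so a fiber has at most $2pq$ regular points. The target has area $\pi^2$, and (2.1.1) follows.

Now let $c$ be a regular value of $w$, lying strictly between its extreme values and not taken on $C-C^\circ$. The level set $Z_c$ is a non-empty compact 1-manifold. Orient it as the boundary of $\{w\le c\}$. Then $\sigma$ has constant non-zero sign on $Z_c$. In particular $\theta$ is strictly monotone on each component, and so
$$\int_{Z_c}|d\theta|\ge2\pi .$$
Near a point of $C-C^\circ$, the vector $(\xi_1,\xi_2)$ is a constant vector times $\log|t|$, plus a smooth function. Therefore the integrals of $\sigma$ over small circles around the point tend to $0$. Stokes' theorem and (2.1.1) give
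$$\int_{Z_c}r^2|d\theta|\le4\pi^2 .$$
Integrating these two inequalities with respect to $c$, we obtain
$$\int_U\nu\ge2\pi\delta,\qquad\int_U r^2\nu\le4\pi^2\delta. \tag{2.1.2}$$

For the third integral we slice by $\theta$ instead. Fix $\theta_0$, and consider the harmonic function and conjugate differential
$$h=\xi_2\cos\theta_0-\xi_1\sin\theta_0,\qquad d\psi=\cos\theta_0\,d\phi_2-\sin\theta_0\,d\phi_1 .$$
The curves $\theta=\theta_0$ and $\theta=\theta_0+\pi$ lie in $\{h=0\}$, and along them $|dw|=r|d\psi|$.

For all but finitely many $\theta_0\in[0,\pi)$, the function $h$ has a logarithmic singularity at every point of $C-C^\circ$. The coefficients of these singularities sum to zero. Their absolute values sum to at most $2(|\cos\theta_0|+|\sin\theta_0|)$. Computing the flux of $h$ across its zero set gives
$$\int_{\{h=0\}}|d\psi|\le2\pi(|\cos\theta_0|+|\sin\theta_0|).$$
Integration over $0\le\theta_0<\pi$ now gives
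$$\int_U r^{-1}\nu\le8\pi. \tag{2.1.3}$$

By Hölder's inequality,
$$\Bigl(\int\nu\Bigr)^3\le\Bigl(\int r^2\nu\Bigr)\Bigl(\int r^{-1}\nu\Bigr)^2 .$$
Substituting (2.1.2) and (2.1.3), we find that $(2\pi\delta)^3\le256\pi^4\delta$. Hence $\delta^2\le32\pi$. ∎

In view of 1.4, this has the following consequence.

**Corollary 2.2** *For all but finitely many characters on $X_0$ we have*
$$\operatorname{vol}(M)-\operatorname{Vol}(\rho)\le\sqrt{8\pi}\,\|\alpha\|\,\|\beta\| .$$

## 3 Natural maps

The goal of this section is to bound the volume of the set on which a representation can distort distances.

**3.1** We recall the natural map of Besson, Courtois and Gallot [BCG], in the form developed for cusped manifolds in [FK] and [FS]. Let $\rho\colon\Gamma\to\mathrm{SL}_2(\mathbb C)$ be non-elementary. There is a measurable $\rho$-equivariant map $S^2_\infty\to S^2_\infty$. For $x\in\mathbb H^3$, let $\nu_x$ be the image under this map of the visual probability measure at $x$. The measures $\nu_x$ have no atoms, and
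$$e^{-2d(x,x')}\le\frac{d\nu_{x'}}{d\nu_x}\le e^{2d(x,x')}. \tag{3.1.1}$$

Let $B_\zeta$ denote a Busemann function centered at $\zeta\in S^2_\infty$. The convex function $\int B_\zeta\,d\nu_x(\zeta)$ has a unique minimum, at a point $F(x)$. The map $F\colon\mathbb H^3\to\mathbb H^3$ is smooth and $\rho$-equivariant. On the tangent space at $F(x)$, consider the quadratic form
$$H_x(v)=\int dB_\zeta(v)^2\,d\nu_x(\zeta),$$
which has trace $1$. We shall use two results from the cited papers:
$$|\operatorname{Jac}F(x)|\le\frac8{\sqrt{27}}\,\frac{\sqrt{\det H_x}}{\det(I-H_x)}, \tag{3.1.2}$$
$$\operatorname{Vol}(\rho)\le\int_M|\operatorname{Jac}F| . \tag{3.1.3}$$

**Definition 3.2** A point $x$ is *good* for $\rho$ if every eigenvalue of $H_x$ is at most $2/3$. The good points form a $\Gamma$-invariant set, whose image in $M$ we denote by $G(\rho)$.

The next two lemmas are explicit versions of estimates of the kind used in [BCG] and [FS].

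**Lemma 3.3** *We have* $\operatorname{vol}(M-G(\rho))\le11\bigl(\operatorname{vol}(M)-\operatorname{Vol}(\rho)\bigr)$.

**Proof** Let $a\ge1/3$ be the largest eigenvalue of $H_x$, and let $s$ be the product of the other two. Then
$$s\le(1-a)^2/4\le a,\qquad\det(I-H_x)=(1-a)(a+s).$$
The function $\sqrt s/(a+s)$ is increasing for $0\le s\le a$. Hence (3.1.2) gives
$$|\operatorname{Jac}F(x)|\le\frac{16}{\sqrt{27}}\,\frac{\sqrt a}{(1+a)^2}.$$
The right hand side is decreasing for $a\ge1/3$. It equals $1$ at $a=1/3$, and it equals $16\sqrt2/25<10/11$ at $a=2/3$. Thus $1-|\operatorname{Jac}F|$ is non-negative everywhere, and exceeds $1/11$ outside $G(\rho)$. The lemma follows from (3.1.3). ∎

**Lemma 3.4** *If $x$ is good for $\rho$ and $d(x,x')\le1/20$, then $d(F(x),F(x'))\le2$.*

**Proof** Normalize all Busemann functions to vanish at $F(x)$. Let $v$ be a unit vector at $F(x)$, and set $c=-dB_\zeta(v)$. Along the geodesic ray in the direction $v$, the function $B_\zeta$ is
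$$b_\zeta(t)=\log(\cosh t-c\sinh t).$$
It satisfies $b_\zeta'(0)=-c$ and
$$b_\zeta''(t)=\frac{1-c^2}{(\cosh t-c\sinh t)^2}\ge(1-c^2)e^{-2t}.$$
The definition of $F(x)$ gives $\int c\,d\nu_x=0$. Since $x$ is good, $\int c^2d\nu_x\le2/3$. Therefore
$$\int b_\zeta(2)\,d\nu_x\ge\frac13\int_0^2(2-t)e^{-2t}dt=\frac{3+e^{-4}}{12}>\frac14 .$$
As $|b_\zeta(2)|\le2$, it follows from (3.1.1) that
$$\int b_\zeta(2)\,d\nu_{x'}>\frac14-2(e^{1/10}-1)>0 .$$
So the convex function $\int B_\zeta\,d\nu_{x'}$ vanishes at $F(x)$ and is positive on the sphere of radius $2$ about $F(x)$. Its minimum lies inside that sphere. ∎

## 4 Rigid subgroups

We now apply the preceding section near all the ideal points at once.

**Theorem 4.1** *Suppose that $M$ is a hyperbolic knot manifold, that $X_0$ is a principal curve with $n$ ideal points, and that $\alpha,\beta$ is a basis of $H_1(\partial M;\mathbb Z)$. Then there is an open subset $W$ of the interior of $M$, possibly empty, with the following properties.*

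1. *For each component $W_0$ of $W$, the image of $\pi_1(W_0)$ in $\pi_1(M)$ is non-abelian and rigid.*
2. $\operatorname{vol}(M-W)\le610\,n\,\|\alpha\|\,\|\beta\|$.

**Proof** Set $D=\sqrt{8\pi}\,\|\alpha\|\,\|\beta\|$.

Let $e$ be an ideal point, and choose representations $\rho_i$ whose characters lie on $X_0$ and tend to $e$. The reducible and dihedral characters form a proper algebraic subset of $X_0$, and the unitary characters form a bounded subset. We may therefore assume that every $\rho_i$ is non-elementary and satisfies the inequality of Corollary 2.2. By Lemma 3.3,
$$\operatorname{vol}(M-G(\rho_i))\le11D .$$

The functions $\min\{1,d(\cdot,G(\rho_i))\}$ are 1-Lipschitz. After passing to a subsequence, they converge uniformly on compact sets to a 1-Lipschitz function $f_e$. A point at which $f_e>0$ lies outside $G(\rho_i)$ for all large $i$. Fatou's lemma therefore gives $\operatorname{vol}\{f_e>0\}\le11D$.

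Let $f$ be the maximum of the $f_e$ over all ideal points $e$. Then $f$ is 1-Lipschitz, and
$$\operatorname{vol}\{f>0\}\le11nD. \tag{4.1.1}$$
Set $\Omega=\{f<1/20\}$.

We claim that each component of $\Omega$ carries a rigid subgroup. Let $\gamma\in\Gamma$ be represented, up to conjugacy, by a loop in $\Omega$. Let $s<1/20$ be the maximum of $f$ on this loop. On a lift of the loop, choose points $x_0,\dots,x_k=\gamma x_0$ with consecutive distances less than $(1/20-s)/2$.

Fix an ideal point $e$, with the sequence $\rho_i$ chosen above and its natural maps $F_i$. For large $i$, each $x_j$ lies within $(1/20+s)/2$ of a point that is good for $\rho_i$. Both $x_j$ and $x_{j+1}$ then lie within $1/20$ of that point. By Lemma 3.4,
$$d\bigl(F_i(x_0),\rho_i(\gamma)F_i(x_0)\bigr)\le4k .$$
The traces of the $\rho_i(\gamma)$ are therefore bounded, and $I_\gamma$ has no pole at $e$. As this holds at every ideal point, $I_\gamma$ is constant on $X_0$. The claim is proved.

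Let $W$ be the union of the components of $\Omega$ that carry non-abelian subgroups. Then (1) holds. Let $\Omega'=\Omega-W$.

The subgroup carried by a component of $\Omega'$ fixes some point $\zeta\in S^2_\infty$. It preserves the vector field $\nabla B_\zeta$, which has length $1$, divergence $2$ and bounded covariant derivative. These fields descend to a vector field $Z$ on $\Omega'$.

Define $u=1-20f$ on $\Omega'$ and $u=0$ elsewhere. Then $uZ$, extended by zero, is a bounded Lipschitz vector field on $M$. Since $M$ is complete and has finite volume, the divergence of $uZ$ has integral zero. Hence
$$2\operatorname{vol}(\Omega'\cap\{f=0\})\le2\int u=-\int\langle\nabla u,Z\rangle\le20\operatorname{vol}\{f>0\}.$$
The set $M-W$ is contained in the union of $\{f>0\}$ and $\Omega'\cap\{f=0\}$. Using (4.1.1), we conclude that
$$\operatorname{vol}(M-W)\le11\operatorname{vol}\{f>0\}\le121nD .$$
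Since $121\sqrt{8\pi}<610$, this proves (2). ∎

**Corollary 4.2** *If $\pi_1(M)$ has no non-abelian rigid subgroup, then*
$$\operatorname{vol}(M)\le610\,n\,\|\alpha\|\,\|\beta\| .$$
*If in addition $M$ contains no closed essential surface, then*
$$\operatorname{vol}(M)\le305\,(\|\alpha\|+\|\beta\|)\,\|\alpha\|\,\|\beta\| .$$

**Proof** Under the first hypothesis $W$ is empty. An ideal point at which both $I_\alpha$ and $I_\beta$ are finite gives a closed essential surface [CGLS, Section 1.3]. Under the second hypothesis we therefore have
$$n\le\deg I_\alpha+\deg I_\beta=(\|\alpha\|+\|\beta\|)/2 .$$
∎

**Remark 4.3** Let $M_d$ be the $d$-fold cyclic cover of the figure eight knot exterior. Restriction of characters is a finite map from the principal curve of the knot onto a principal curve of $M_d$. For the basis $d\mu,\lambda$, this gives $n\|\alpha\|\,\|\beta\|\le128d$.

The curve contains reducible characters. On a non-abelian rigid subgroup, every character of the curve would agree with the irreducible holonomy character. So there are no such subgroups. As $\operatorname{vol}(M_d)>2d$, the factor $\|\alpha\|\,\|\beta\|$ in Corollary 4.2 cannot be replaced by a function of it that grows more slowly than linearly.

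## 5 Manifolds with the same principal curve

The goal of this section is to show that the set $W$ in Theorem 4.1 can have arbitrarily large volume while the principal curve stays fixed. As in [NR], a rigid triangle group prevents deformations of the cusp from reaching the rest of the manifold.

**Lemma 5.1** *There exist hyperbolic 3-manifolds $P$ and $Q$ of finite volume, each with totally geodesic boundary consisting of two closed surfaces, such that the following hold.*

1. *$Q$ is compact, and $P$ has one cusp, which is a torus cusp.*
2. *For every $j\ge1$, one copy of $P$ and $j$ copies of $Q$ can be glued isometrically in a cycle to give an orientable hyperbolic manifold $M_j$.*
3. *The holonomy of $P$ is the initial point of a path of $\mathrm{PSL}_2(\mathbb C)$-representations along which some peripheral element has non-constant squared trace. Along this path the restriction to each of the two boundary surface groups changes only by a continuous family of conjugations.*

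**Proof** We use a theorem of Myers [M]. Suppose that a properly embedded 1-manifold in a compact, connected, orientable 3-manifold meets each boundary sphere at least twice. Then it is homotopic, relative to its boundary, to one whose exterior is *excellent*: irreducible, boundary-irreducible, atoroidal and anannular.

Apply this to three vertical arcs in $S^2\times I$, and let $E$ be the resulting exterior. The group $H_1(E;\mathbb Z)$ is generated by the meridians $\mu_1,\mu_2,\mu_3$ of the arcs, subject only to $\mu_1+\mu_2+\mu_3=0$. Apply the theorem again to obtain a knot $L\subset E$, homotopic to $\mu_1$, whose exterior $E'$ in $E$ is excellent.

Double $E$ and $E'$ along the two pairs of pants lying in $S^2\times\partial I$. By the gluing lemma of [M] and Thurston's hyperbolization theorem, both doubles are hyperbolic, and the pairs of pants are totally geodesic.

Choose a large odd integer $N$. In each double, perform orbifold filling of order $N$ on the meridians of the three doubled arcs. The fillings respect the doubling reflection. Cutting along its fixed set gives hyperbolic orbifolds $O$ and $O'$. Each has two totally geodesic boundary components, which are spheres with three cone points of order $N$. The orbifold $O$ is compact, and $O'$ has one cusp, corresponding to $L$.

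Define a homomorphism $H_1(E;\mathbb Z)\to\mathbb Z/N$ by sending $\mu_1,\mu_2,\mu_3$ to $1,1,-2$. It determines cyclic covers $Q\to O$ and $P\to O'$. Each meridian has image of order $N$, so $Q$ and $P$ are manifolds, and each boundary sphere has connected preimage. Since $L$ maps to a generator, $P$ has one cusp. This proves (1).

A sphere with three cone points of order $N$ has a unique hyperbolic structure. The top of either orbifold can thus be glued isometrically to the bottom of either, matching the three arcs and the orientations of the 3-orbifolds. These gluings respect the homomorphisms to $\mathbb Z/N$, so they lift to the covers. This proves (2).

Finally, apply 1.2 to the double of $E'$. Keep the three parameters of the doubled arcs equal to $2\pi\sqrt{-1}/N$, and vary the parameter of $L$. This deforms the holonomy of $O'$. The two boundary groups are triangle groups, whose irreducible representations in $\mathrm{PSL}_2(\mathbb C)$ are locally determined up to conjugacy by the traces of the three elliptic generators. These groups therefore change only by conjugation. Restriction to $\pi_1(P)$ gives (3). ∎

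**Theorem 5.2** *There is a sequence of hyperbolic knot manifolds whose volumes tend to infinity and which have isomorphic principal curves. The boundary tori can be identified so that the isomorphisms preserve every peripheral trace function. In particular the number of ideal points, the Culler–Shalen norm and the geometric factor of the A-polynomial are the same for all these manifolds.*

**Proof** Take the manifolds $M_j$ of Lemma 5.1. Their volumes are $\operatorname{vol}(P)+j\operatorname{vol}(Q)$, and their cusps are all identified with the cusp of $P$.

Let $Q_j$ be the union of the copies of $Q$ in $M_j$, and let $A_0,A_1\le\pi_1(P)$ be the two boundary surface groups. Then $\Gamma_j=\pi_1(M_j)$ is an HNN extension of $\pi_1(P)*_{A_0}\pi_1(Q_j)$. Its stable letter $t$ conjugates the other boundary group of $Q_j$ to $A_1$.

Choose lifts $\rho_j\colon\Gamma_j\to\mathrm{SL}_2(\mathbb C)$ of the holonomy representations. The holonomy of $P$ has only finitely many lifts. After conjugating and passing to a subsequence, we may assume that all the $\rho_j$ restrict to the same representation $\sigma_0$ of $\pi_1(P)$.

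Let $R$ be the affine algebraic set of pairs
$$(\sigma,g)\in\operatorname{Hom}(\pi_1(P),\mathrm{SL}_2(\mathbb C))\times\mathrm{SL}_2(\mathbb C)$$
satisfying
$$\sigma|_{A_0}=\sigma_0|_{A_0},\qquad \sigma|_{A_1}=g\,\sigma_0|_{A_1}\,g^{-1}.$$
This set does not depend on $j$. Lifting and conjugating the path in Lemma 5.1(3) gives a non-constant path in $R$ starting at $(\sigma_0,I)$. Hence some irreducible component $Y$ of $R$ through $(\sigma_0,I)$ has positive dimension.

A point $(\sigma,g)\in R$ defines a representation $\rho$ of $\Gamma_j$ by
$$\rho|_{\pi_1(P)}=\sigma,\qquad\rho|_{\pi_1(Q_j)}=\rho_j|_{\pi_1(Q_j)},\qquad\rho(t)=g\rho_j(t).$$
Taking characters gives a morphism $\Phi_j\colon R\to X(\Gamma_j)$.

The group $\sigma_0(A_0)$ is irreducible, so it spans the algebra of $2\times2$ matrices. For any $\gamma\in\Gamma_j$, the entries of $\rho(\gamma)$ are consequently linear combinations, with constant coefficients, of the traces of $\rho(\gamma h)$ for $h\in A_0$. Thus $\Phi_j$ induces a surjection of coordinate rings, and is a closed embedding.

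The set $\Phi_j(Y)$ is closed and irreducible, has positive dimension, and contains the character of $\rho_j$. By 1.3 it is the principal curve through that character. The peripheral trace functions on $Y$ depend only on $\sigma$, and so are independent of $j$. ∎

## 6 Satellite knots

For a hyperbolic knot, 1.2 shows that the A-polynomial has a factor that is not a sum of two monomials. In this section we find such a factor when the hyperbolic piece lies inside a satellite exterior.

**6.1** Let $K$ be a knot in $S^3$, with exterior $E(K)$, meridian $\mu_K$ and longitude $\lambda_K$. Let $\mathcal E(K)$ be the set of pairs $(m,l)$ for which some $\mathrm{SL}_2(\mathbb C)$-representation sends $\mu_K$ and $\lambda_K$ to $\operatorname{diag}(m,m^{-1})$ and $\operatorname{diag}(l,l^{-1})$. The A-polynomial $A_K$ defines the union of the one-dimensional components of the Zariski closure of $\mathcal E(K)$ [CCGLS].

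A knot $J$ is a *companion* of $K$ if $J=K$, or if an essential torus in $E(K)$ bounds a copy of $E(J)$. Its *winding number* $w$ is defined, up to sign, by $[\mu_J]=w[\mu_K]$ in $H_1(E(K);\mathbb Z)$.

A *graph knot* is one whose exterior has no hyperbolic piece in its torus decomposition. Equivalently, it has simplicial volume zero, or is obtained from the unknot by cabling and connected sum.

The following observation is standard; compare [NZ].

**Lemma 6.2** *If $J$ is a companion of $K$ with winding number $w$, and $(m^w,l)\in\mathcal E(J)$, then $(m,l^w)\in\mathcal E(K)$.*

**Proof** The first homology of the closure of $E(K)-E(J)$ is free on $\mu_K$ and $\lambda_J$, with $\mu_J=w\mu_K$ and $\lambda_K=w\lambda_J$. Extend the representation of $\pi_1(E(J))$ by the diagonal representation that gives $\mu_K$ and $\lambda_J$ the eigenvalues $m$ and $l$. ∎

**Lemma 6.3** *For every non-trivial graph knot $J$ there are an integer $r$ with $|r|\ge6$ and a sign $\epsilon$ such that $(m,\epsilon m^{-r})\in\mathcal E(J)$ whenever $|m|\ne1$.*

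**Proof** Suppose first that $J$ is the $(a,b)$ torus knot. Its group is $\langle x,y:x^a=y^b\rangle$, and $x^a=\mu_J^{ab}\lambda_J$. The meridian has the form $x^uy^v$, with $u$ prime to $a$ and $v$ prime to $b$.

Send $x$ and $y$ to matrices with eigenvalues $e^{\pm\pi\sqrt{-1}/a}$ and $e^{\pm\pi\sqrt{-1}/b}$. Then $x^a$ and $y^b$ both map to $-I$, while $x^u$ and $y^v$ map to non-central semisimple matrices. As the image of $y$ ranges over its conjugacy class, the trace of $x^uy^v$ takes every complex value. This proves the lemma with $r=ab$ and $\epsilon=-1$.

In general, induction on the number of cablings and sums shows that $J$ has a non-trivial torus knot as a companion with winding number $w\ne0$. Lemma 6.2 then gives the result with $r=abw^2$. ∎

**Theorem 6.4** *Suppose that $K$ is not a graph knot, and that every companion of $K$ with winding number zero is a graph knot. Then some component of the curve $A_K=0$ is not contained in any curve $m^al^b=c$ with $(a,b)\ne(0,0)$. In particular Schilder's conjecture holds for every fibered knot.*

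**Proof** Choose a hyperbolic piece $Y$ of $E(K)$ that separates no other hyperbolic piece from $\partial E(K)$. There is a companion $J$ of $K$ with
$$E(J)=Y\cup E(J_1)\cup\dots\cup E(J_k),$$
where $k\ge0$ and the $J_i$ are non-trivial graph knots. Since $J$ is not a graph knot, its winding number $w$ is non-zero.

Let $r_i$ be the integer given by Lemma 6.3 for $J_i$. The slopes $\lambda_{J_i}$ and $r_i\mu_{J_i}+\lambda_{J_i}$ are at distance at least $6$. We use the following known bound: on a hyperbolic manifold with at least two boundary tori, two non-hyperbolic filling slopes on the same torus are at distance at most $5$. (See [G1], and the survey [G2] for the bounds in the individual cases.) We may therefore fill the tori $\partial E(J_i)$ one at a time, each along one of its two slopes, and remain hyperbolic at every step. The result is a hyperbolic knot manifold $N$ with $\partial N=\partial E(J)$.

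Let $\rho_u\colon\pi_1(N)\to\mathrm{PSL}_2(\mathbb C)$ be the family in 1.2, for $u$ in a small disk. The complex lengths of $\mu_J$ and $\lambda_J$ are $u$ and $v(u)$, and $v'(0)$ is non-real.

Suppose that $\mu_{J_i}$ is non-trivial in $\pi_1(N)$. If its squared trace is constant in $u$, then it is not peripheral, and so it is loxodromic for all $u$. Otherwise the open mapping theorem shows that it is loxodromic for an open dense set of $u$. Hence there is a non-empty open set $U$, not containing $0$, on which each $\rho_u(\mu_{J_i})$ is trivial or loxodromic.

For $u\in U$ we extend $\rho_u|_{\pi_1(Y)}$ over each $E(J_i)$ as follows.

- If the filling slope is $\lambda_{J_i}$,xtend through $H_1(E(J_i);\mathbb Z)$.
- If the filling slope is $r_i\mu_{J_i}+\lambda_{J_i}$ and $\rho_u(\mu_{J_i})$ is trivial, extend trivially.
- In the remaining case, use a conjugate of the representation given by Lemma 6.3.

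The resulting representation of $\pi_1(E(J))$ lifts to $\mathrm{SL}_2(\mathbb C)$, because $H^2(E(J);\mathbb Z/2)=0$. By Lemma 6.2, for every $u\in U$ there is a point $(m,l)\in\mathcal E(K)$ with
$$m^{2w}=e^u,\qquad l^2=e^{wv(u)} .$$

If the conclusion were false, uncountably many of these points would satisfy a single equation $m^al^b=c$. The holomorphic function $au+bw^2v(u)$ would then be constant. This is impossible, since $w\ne0$ and $v'(0)$ is non-real.

For the last assertion, note that the group of a companion with winding number zero contains $\mathbb Z^2$ and lies in the commutator subgroup of $\pi_1(E(K))$. If $K$ is fibered, that subgroup is free, so there is no such companion. The other implication in the conjecture is proved in [Sc]. ∎

**Corollary 6.5** *Suppose that every companion of $K$ with winding number zero is a graph knot. If $K$ has the same A-polynomial as a non-trivial torus knot, then $K$ is a torus knot.*

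**Proof** Say that a curve $l=\pm m^{-r}$ has slope $r$. The A-polynomial of a non-trivial torus knot defines a union of such curves, and exactly one non-zero slope occurs. By Theorem 6.4, $K$ is a graph knot, and it is non-trivial because a non-zero slope occurs. It suffices to find two distinct non-zero slopes when $K$ is not a torus knot.

Suppose that $K=J_1\#J_2$ with both summands non-trivial, and let $r_1,r_2$ be given by Lemma 6.3. The slopes $r_1$ and $r_2$ occur by Lemma 6.2. Gluing representations of the two summands along the meridian shows that $r_1+r_2$ occurs as well. These three integers include two distinct non-zero values.

Otherwise $K$ is a $(p,q)$-cable of a non-trivial graph knot, with $q\ge2$. Lemmas 6.2 and 6.3 give a non-zero slope $q^2r$. By the cabling formula of Ni and Zhang [NZ], the slope $pq$ also occurs. These slopes are distinct because $p$ is prime to $q$. ∎

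**Remark 6.6** The proof of Theorem 6.4 needs two families of representations of each inner companion, each of which kills a fixed slope in $\mathrm{PSL}_2(\mathbb C)$. A hyperbolic companion need not have a second family of this kind. This is why the argument does not cover, for example, all satellites with winding number zero, an unknotted pattern and a hyperbolic companion.

## References

[BS] J A Baldwin, S Sivek, *Torus knots, the A-polynomial, and* $\mathrm{SL}(2,\mathbb C)$, arXiv:2405.19197.

[BCG] G Besson, G Courtois, S Gallot, *Entropies et rigidités des espaces localement symétriques de courbure strictement négative*, Geom. Funct. Anal. 5 (1995) 731–799; and *Minimal entropy and Mostow's rigidity theorems*, Ergodic Theory Dynam. Systems 16 (1996) 623–649.

[BP] M Boileau, J Porti, *Geometrization of 3-orbifolds of cyclic type*, Astérisque 272 (2001).

[CCGLS] D Cooper, M Culler, H Gillet, D D Long, P B Shalen, *Plane curves associated to character varieties of 3-manifolds*, Invent. Math. 118 (1994) 47–84.

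[CGLS] M Culler, C McA Gordon, J Luecke, P B Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987) 237–300.

[CS1] M Culler, P B Shalen, *Varieties of group representations and splittings of 3-manifolds*, Ann. of Math. 117 (1983) 109–146.

[CS2] M Culler, P B Shalen, *Knots with only two strict essential surfaces*, Geom. Topol. Monogr. 7 (2004) 335–430.

[D] N M Dunfield, *Cyclic surgery, degrees of maps of character curves, and volume rigidity for hyperbolic manifolds*, Invent. Math. 136 (1999) 623–657.

[F] S Francaviglia, *Hyperbolic volume of representations of fundamental groups of cusped 3-manifolds*, Int. Math. Res. Not. (2004) 425–459.

[FK] S Francaviglia, B Klaff, *Maximal volume representations are Fuchsian*, Geom. Dedicata 117 (2006) 111–124.

[FS] S Francaviglia, A Savini, *Volume rigidity at ideal points of the character variety of hyperbolic 3-manifolds*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020).

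[G1] C McA Gordon, *Boundary slopes of punctured tori in 3-manifolds*, Trans. Amer. Math. Soc. 350 (1998) 1713–1790.

[G2] C McA Gordon, *Small surfaces and Dehn filling*, Geom. Topol. Monogr. 2 (1999) 177–199.

[GM] A Guilloux, J Marché, *Volume function and Mahler measure of exact polynomials*, Compos. Math. 157 (2021).

[LR] D D Long, A W Reid, *Fields of definition of canonical curves*, Contemp. Math. 541 (2011).

[M] R Myers, *Excellent 1-manifolds in compact 3-manifolds*, Topology Appl. 49 (1993) 115–127.

[NR] W D Neumann, A W Reid, *Rigidity of cusps in deformations of hyperbolic 3-orbifolds*, Math. Ann. 295 (1993) 223–237.

[NZ] Y Ni, X Zhang, *Detection of knots and a cabling formula for A-polynomials*, Algebr. Geom. Topol. 17 (2017) 65–109.

[Sc] M Schilder, *The A-polynomial and knot volume*, arXiv:2104.01251.

[T] W P Thurston, *The geometry and topology of three-manifolds*, lecture notes, Princeton University (1979).
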